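\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[]{On Bourgain's Improvement of Pleijel's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgain's improvement of Pleijel's bound on the number of nodal domains is given a short
proof, based on the Cauchy transform of a set and on Euler's formula for Voronoi cells.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a nonempty open set of finite area, with Dirichlet eigenvalues
$\lambda_1\leq\lambda_2\leq\cdots$, and let $N=N_n$ count the nodal domains of a real eigenfunction
belonging to $\lambda_n$. Pleijel's theorem \cite{Pl} asserts that
\begin{equation}\label{pleijel}
\limsup_{n\to\infty}\frac Nn\leq\Big(\frac 2j\Big)^2=0.691\ldots,
\end{equation}
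where $j=2.4048\ldots$ is the first positive zero of the Bessel function $J_0$. The best constant is
conjectured to be $2/\pi$ \cite{Po}. Bourgain \cite{Bo} lowered the right side of \eqref{pleijel} by
$(3.\ldots)\,10^{-9}$. This note gives a simpler proof of his result, with a somewhat larger gain and
with no assumption on the boundary or the connectivity of $\Omega$.

Pleijel's argument starts from two classical facts, which we also use. Each nodal domain
$\Omega_\alpha$, $\alpha=1,\ldots,N$, satisfies
\begin{equation}\label{nodal}
\lambda_1(\Omega_\alpha)\leq\lambda_n,
\end{equation}
and by Weyl's law (see \cite{Ro} for open sets of finite area)
\begin{equation}\label{weyl}
\frac{\lambda_n|\Omega|}{n}\to4\pi\quad\text{as }n\to\infty.
\end{equation}
Choose the unit of length so that $\lambda_n=j^2$. The Faber--Krahn inequality then gives each
$\Omega_\alpha$ at least the area of a unit disc, and \eqref{pleijel} follows by adding these areas.
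To do better, one shows that a nodal domain of nearly minimal area resembles a unit disc, and that
unit discs do not tile.

Bourgain measures the resemblance by the inradius. This requires Bonnesen's inequality and an extension
of the stability theorem of Hansen and Nadirashvili \cite{HN} to domains with holes. He then sorts the
nodal domains into four classes and applies Blind's theorem \cite{Bl} on packings of unequal discs.
Steinerberger \cite{St} measures the resemblance in area. He obtains an unspecified gain from Blind's
theorem, a study of large and of overlapping discs, and the sharp stability theorem of \cite{BDV},
whose constant has since been made computable \cite{GMR}.

We follow Steinerberger in working with area, but quote neither a stability theorem nor a packing
theorem. Stability is obtained by integrating the gradient of a truncated eigenfunction against an
explicit vector field (Lemma \ref{stab}). No perimeter appears, so that no isoperimetric inequality is
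needed and the topology of the domain plays no role. The failure of discs to tile is expressed by one
linear inequality, valid for unit discs in arbitrary position (Lemma \ref{discs}). Hence the discs need
not be made disjoint, and all nodal domains are treated alike.

\bigskip
\noindent{\bf Proposition.}
\begin{equation}\label{main}
\limsup_{n\to\infty}\frac Nn<\Big(\frac 2j\Big)^2-2\cdot10^{-8}.
\end{equation}
\medskip

The two lemmas are proved in Section 2 and combined in Section 3. The constants were chosen to be easy
to check by hand.

\section{Preliminaries}

We begin with the stability estimate. Inequalities of this type are known; see \cite{Bh} and
\cite[Theorem 2.10]{BD}. The proof below uses Talenti's truncation method \cite{Ta} and a comparison with
$J_0$ in the spirit of Chiti \cite{Ch}. In place of the isoperimetric inequality it uses the bound of
Ahlfors and Beurling \cite{AB} for the Cauchy transform of a set, whose link with isoperimetry is
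explained in \cite{GK}. Our observation is that the proof of this bound yields a remainder term at once.

\begin{lemma}\label{stab}
Let $G\subset\mathbb R^2$ be a domain of finite area with $\lambda_1(G)\leq j^2$. Then there is a unit
disc $B$ such that
\begin{equation}\label{fk}
|G|\geq\pi\Big(1+\frac{\delta^3}{25}\Big),\qquad\text{where }\ |G\cap B|=\pi(1-\delta).
\end{equation}
\end{lemma}

\begin{proof}
Take a unit disc $B$ maximizing $|G\cap B|$, and write $|G\cap B|=\pi m$ and $|G|=\pi T$. Since
$\delta=1-m\leq1$, we may assume $T\leq\frac{25}{24}$. Put
$$
g(t)=\tfrac14(t-m)(1-t)\ \text{ for } m\leq t\leq1,\qquad g(t)=0\ \text{ otherwise}.
$$

\noindent{\bf Claim.}
{\it If $E\subset G$ has area $\pi t>0$, there is a vector field $X$ on $\mathbb R^2$ with
$\operatorname{div}X=1_E$ in the sense of distributions and $4|X|^2\leq t-g(t)$.}
\medskip

Grant this for the moment. Let $u>0$ be the first eigenfunction of $G$. It is real analytic and not
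constant, so each set $[u=c]$ has zero area. Hence there is a decreasing function $v$ on $(0,T]$, with
$v(T)=0$, such that $E_t=[u>v(t)]$ has area $\pi t$. Let
$$
F(t)=\int_0^tv=\frac1\pi\int_{E_t}u.
$$

Fix $0<t<\tau\leq T$, and set $h=v(t)-v(\tau)$ and
$$
w=\min\big(u,v(t)\big)-\min\big(u,v(\tau)\big)\in H^1_0(G).
$$
Thus $0\leq w\leq h$, with $w=h$ on $E_t$ and $w=0$ off $E_\tau$, and
$\nabla w=1_{E_\tau\setminus E_t}\nabla u$ a.e. The eigenvalue equation gives
$$
\int_G|\nabla w|^2=\int_G\nabla u\cdot\nabla w=\lambda_1(G)\int_Guw\leq\pi j^2hF(\tau).
$$
Take $X$ from the claim, with $E=E_t$. By the Cauchy--Schwarz inequality,
$$
(\pi th)^2=\Big(\int_{E_t}w\Big)^2=\Big(\int_{E_\tau\setminus E_t}X\cdot\nabla w\Big)^2
\leq\frac{t-g(t)}4\cdot\pi(\tau-t)\cdot\pi j^2hF(\tau),
$$
that is,
$$
4t^2\,\frac{v(t)-v(\tau)}{\tau-t}\leq j^2\big(t-g(t)\big)F(\tau).
$$
So $v$ is Lipschitz on compact subintervals of $(0,T]$. Let $\tau\downarrow t$. Since the mean value
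$F(t)/t$ decreases, we get for almost every $t$
\begin{equation}\label{ode}
4tv'(t)+j^2F(t)\geq j^2g(t)\frac{F(t)}t\geq j^2g(t)\frac{F(T)}T.
\end{equation}

The function $z(t)=J_0(j\sqrt t)$ satisfies $4(tz')'=-j^2z$ and $z(1)=0$. It is strictly decreasing and
convex on $[0,2]$, because $-z'$ and $z''$ have the signs of $J_1(j\sqrt t)$ and $J_2(j\sqrt t)$, and
$J_1,J_2>0$ on $(0,3.8)$. Now
$$
-z'\,(4tv'+j^2F)=-(4tz'v+j^2zF)',
$$
and $4tz'v+j^2zF\to0$ as $t\to0$, since $tv(t)\leq F(t)$. Multiplying \eqref{ode} by $-z'$ and
integrating over $(0,T)$, we therefore find
\begin{equation}\label{wr}
-Tz(T)\geq\int_0^Tg\,|z'|.
\end{equation}
In particular $z(T)\leq0$, so $T\geq1$. By convexity, $-z(T)\leq|z'(1)|(T-1)$ and $|z'|\geq|z'(1)|$ on
$[0,1]$. Thus \eqref{wr} gives
$$
T(T-1)\geq\int_0^1g=\frac{\delta^3}{24},
$$
and \eqref{fk} follows because $T\leq\frac{25}{24}$.

\medskip
\noindent{\bf Proof of the claim.}
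Let
$$
X(x)=\frac1{2\pi}\int_E\frac{x-y}{|x-y|^2}\,dy,
$$
so that $\operatorname{div}X=1_E$. Fix $x$ and a unit vector $e$. For $s>0$, the points $y$ with
$e\cdot(x-y)/|x-y|^2>1/(2s)$ form the disc $D_s$ of radius $s$ centered at $x-se$. Integrating the
positive part of the kernel by its level sets,
\begin{equation}\label{cake}
4\,e\cdot X(x)\leq\frac1\pi\int_0^\infty|E\cap D_s|\,\frac{ds}{s^2}.
\end{equation}
Since $|E\cap D_s|\leq\pi\min(s^2,t)$, the right side is at most $2\sqrt t$. Hence $2|X|\leq\sqrt t$,
which is the Ahlfors--Beurling bound and proves the claim for $t\notin[m,1]$.

If $m\leq t\leq1$, we use instead $|E\cap D_s|\leq\pi m$ in the range $\sqrt t<s<1$, where $D_s$ lies in
a unit disc. This lowers the bound for \eqref{cake} by
$$
(t-m)\frac{1-\sqrt t}{\sqrt t}\geq\frac{2g(t)}{\sqrt t}.
$$
Hence $2|X|\leq(t-g(t))/\sqrt t$. The product of the two bounds on $2|X|$ is the claim.
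\end{proof}

The next lemma says that unit discs must either overlap or leave gaps. Counting the sides of Voronoi cells
by Euler's formula is a classical device, with which L.~Fejes T\'oth \cite{FT} obtained sharp results of
this kind. A crude count is enough here.

\begin{lemma}\label{discs}
Let $U$ be a union of at most $N$ unit discs and $U^*$ the union of the concentric discs of radius $2$.
Then
\begin{equation}\label{cover}
2|U|\leq|U^*|+(\pi-0.06)N.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that there are exactly $N$ distinct centers $x_\alpha$. The Voronoi cell of $x_\alpha$
consists of the points closer to $x_\alpha$ than to any other center. It is a convex polygon, possibly
unbounded. The pairs of cells sharing a side are the edges of a simple planar graph, which has at most
$3N$ edges by Euler's formula. So the cells have at most $6N$ sides in all.

In polar coordinates about $x_\alpha$, the part of its cell within distance $2$ of $x_\alpha$ has the form
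$r<r_\alpha(\theta)$. Computing areas cell by cell,
$$
|U^*|=\frac12\sum_\alpha\int_0^{2\pi}r_\alpha^2\,d\theta,\qquad
|U|=\frac12\sum_\alpha\int_0^{2\pi}\min(r_\alpha^2,1)\,d\theta,
$$
and therefore
\begin{equation}\label{polar}
|U^*|+\pi N-2|U|=\frac12\sum_\alpha\int_0^{2\pi}|r_\alpha^2-1|\,d\theta.
\end{equation}
The integrand is at least $\frac1{19}$, unless the ray in direction $\theta$ meets a side of the cell
inside the annulus $\frac{18}{19}<r^2<\frac{20}{19}$. A line meets this annulus in a set of length at most
$2\sqrt{2/19}$. As $r>\sqrt{18/19}$ there, this set subtends a total angle of at most
$2\sqrt{2/18}=\frac23$ at $x_\alpha$. The exceptional directions of all the cells together thus have
measure at most $6N\cdot\frac23=4N$, and \eqref{polar} is at least $(2\pi-4)N/38\geq0.06N$.
\end{proof}

\section{Proof of the Proposition}

Dilate $\Omega$ by the factor $\sqrt{\lambda_n}/j$. The resulting set $\Omega'$ has area
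$A=\lambda_n|\Omega|/j^2$, and by \eqref{weyl}
\begin{equation}\label{area}
\frac A{\pi n}\to\Big(\frac2j\Big)^2.
\end{equation}
By \eqref{nodal}, Lemma \ref{stab} applies to each dilated nodal domain $G_\alpha$. It gives a unit disc
$B_\alpha$ and a number $\delta_\alpha\in[0,1]$. Let $\delta$ be the average of the $\delta_\alpha$.
Summing \eqref{fk} and using the convexity of the cube on $[0,1]$, we obtain
\begin{equation}\label{first}
\pi N\Big(1+\frac{\delta^3}{25}\Big)\leq A.
\end{equation}

Let $U$ be the union of those $B_\alpha$ whose concentric disc of radius $2$ lies in $\Omega'$, so that
$|U^*|\leq A$. The other $B_\alpha$ meet $\Omega'$ only within distance $3$ of $\partial\Omega'$. This
layer has area $o(A)$, since the sets
$\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)\leq3j/\sqrt{\lambda_n}\}$ have finite area and
decrease to the empty set. The $G_\alpha$ being disjoint, Lemma \ref{discs} gives
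$$
2\pi N(1-\delta)=2\sum_\alpha|G_\alpha\cap B_\alpha|\leq2|U|+o(A)\leq A+(\pi-0.06)N+o(A),
$$
that is,
\begin{equation}\label{second}
\pi N\Big(1+\frac{0.06}\pi-2\delta\Big)\leq\big(1+o(1)\big)A.
\end{equation}

If $\delta\geq0.0095$, then $\delta^3/25>3\cdot10^{-8}$. If $\delta<0.0095$, then
$0.06/\pi-2\delta>9\cdot10^{-5}$. So for every $n$ one of \eqref{first}, \eqref{second} yields
\begin{equation}\label{last}
\pi N\,(1+3\cdot10^{-8})\leq\big(1+o(1)\big)A.
\end{equation}
From \eqref{area} and $(2/j)^2>0.69$ we conclude that
$$
\limsup_{n\to\infty}\frac Nn\leq\frac{(2/j)^2}{1+3\cdot10^{-8}}<\Big(\frac2j\Big)^2-2\cdot10^{-8},
$$
which is \eqref{main}. \hfill$\square$

\medskip
{\bf Remark.}
The proof of \eqref{last} applies to any $N$ disjoint subdomains of $\Omega$ with first eigenvalues at most
$\lambda$, where $A=\lambda|\Omega|/j^2$ and $\lambda\to\infty$. It therefore also covers the application
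to spectral minimal partitions noted in \cite{Bo}. If $\mathcal L_k(\Omega)$ is the infimum of
$\max_\alpha\lambda_1(\Omega_\alpha)$ over families of $k$ disjoint subdomains, as in \cite{HHT}, then
$$
\liminf_{k\to\infty}\frac{|\Omega|\,\mathcal L_k(\Omega)}k\geq(1+3\cdot10^{-8})\,\pi j^2.
$$

\end{document}
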